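\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Capture into the double synchronous resonance of the spin-spin model for arbitrary coupling and dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin-spin model describes the planar rotation of two ellipsoids on a Keplerian orbit. Misquero proved that its double synchronous resonance is asymptotically stable under tidal torques in a small region of parameters, provided that the dissipation and the coupling are both small enough, and asked whether the condition on the coupling can be removed. We remove it. For eccentricities up to $1/12$, weak dissipation produces asymptotic stability for any coupling and any ratio of the two tidal coefficients, as long as the libration frequencies are less than half the orbital frequency. This threshold is optimal: for every ratio other than one, there are parameters arbitrarily close to it at which a strongly linearly stable resonance is made unstable by arbitrarily weak tides. We also give explicit conditions under which the resonance exists and is asymptotically stable for dissipation of any size. They hold for Pluto-Charon and for the binary asteroid 617 Patroclus. The proofs rest on a linear result, according to which both components of a Floquet solution turn monotonically in the same direction.
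\end{abstract}

\textbf{Keywords:} Celestial mechanics, Spin-spin model, Dissipative systems, Floquet theory, Disconjugacy, Parametric resonance.

\section{Introduction}

\subsection{Motivation}

Tidal friction is the accepted explanation for the synchronous rotation of many satellites, \cite{mac1964}, \cite{gol1966}. A mathematical form of this explanation is the existence of an asymptotically stable periodic solution of the equations of rotation. For the spin-orbit problem, in which only one body is extended, \cite{abc2014} proves the existence of resonant periodic orbits for the parameters of real satellites, and \cite{misort2020} finds regions where the synchronous one is asymptotically stable.

The spin-spin model was introduced by Misquero in \cite{mis2021} to treat binaries in which both bodies are extended. That paper gives a region of parameters where the conservative double synchronous resonance is linearly stable. Its main result, Theorem 3, continues this solution to an asymptotically stable one when the tidal coefficients $\delta_1,\delta_2$ and the coupling constants are small enough. Neither condition is quantified, and the removal of the second one is left open there. The obstacle is that the two bodies dissipate at different rates, so the friction cannot be factored out of the variational equation as it is in \cite{misort2020}.

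Later work has followed other directions. Periodic and quasi-periodic solutions of the conservative model are studied in \cite{cgm2022}, and effective stability estimates near resonances are obtained in \cite{cdg2026}. The dissipative model is considered in \cite{bcl2025}, where stability is analyzed for the equilibria of an averaged, autonomous system. As far as we know, Theorem 3 of \cite{mis2021} is still the best result on capture for the coupled time-dependent equations.

The obstacle is not merely technical. Unequal damping can destabilize a periodically forced system with two degrees of freedom, see \cite{hovrui1995} and \cite{kirver2010}. We shall see that this does happen in the spin-spin model, and that a structural property of the model prevents it below the first parametric resonance.

\subsection{Setting of the model}

We use the model and the units of \cite{mis2021}. Throughout, $j\in\{1,2\}$ and $k=3-j$. The homogeneous ellipsoid $\mathcal E_j$ has mass $M_j$, with $M_1+M_2=1$, and moments of inertia $\mathcal A_j<\mathcal B_j<\mathcal C_j$. It spins about its shortest axis, which is normal to the orbit. The relative orbit is an ellipse of period $2\pi$, semimajor axis $a$ and eccentricity $e$. If $r$ is the distance, $f$ the true anomaly and $u$ the eccentric anomaly, we write
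\[
t=u-e\sin u,\qquad w=\frac ar=\frac1{1-e\cos u},\qquad D=w^6 .
\]
Then $\dot f=\sqrt{1-e^2}\,w^2$ and $\ddot f=-2e\sqrt{1-e^2}\,w^4\sin u$. The shapes enter through
\[
\lambda_j=3M_k\frac{\mathcal B_j-\mathcal A_j}{\mathcal C_j},\qquad
\hat d_j=\frac{\mathcal B_j-\mathcal A_j}{M_ja^2},\qquad
\hat q_j=\frac{2\mathcal C_j-\mathcal A_j-\mathcal B_j}{M_ja^2}.
\]
These numbers satisfy
\begin{equation}\label{param}
\lambda_j>0,\qquad \hat q_j\ge\hat d_j>0,\qquad \mathcal C_1\lambda_1\hat d_2=\mathcal C_2\lambda_2\hat d_1 .
\end{equation}
Let $\theta_j$ be the polar angle of the longest axis of $\mathcal E_j$, and let $\Theta_j=2(\theta_j-f)$. With linear MacDonald torques of coefficients $\delta_j\ge0$, the equations are
\begin{equation}\label{model}
\ddot\Theta_j+\delta_jD(t)\dot\Theta_j+N_j(t,\Theta)=-2\ddot f(t),
\end{equation}
where $p_j=\frac54\hat q_k+\frac{25}{28}\hat q_j$ and
\begin{multline*}
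N_j=\lambda_jw^3\sin\Theta_j+\lambda_jw^5\Big[p_j\sin\Theta_j+\tfrac{25}8\hat d_j\sin2\Theta_j\\
+\tfrac{35}8\hat d_k\sin(\Theta_j+\Theta_k)+\tfrac38\hat d_k\sin(\Theta_j-\Theta_k)\Big].
\end{multline*}
The model is \textit{conservative} if $\delta=(\delta_1,\delta_2)=0$. A double synchronous resonance is a $2\pi$-periodic solution of \eqref{model}. From now on, periodic means $2\pi$-periodic and $\av{\cdot}$ is the mean over a period.

With $c_\pm=\cos(\Theta_1\pm\Theta_2)$, the derivatives $\xi_j=\partial N_j/\partial\Theta_j$ and $\sigma_j=\partial N_j/\partial\Theta_k$ are
\begin{equation}\label{entries}
\begin{aligned}
\xi_j&=\lambda_jw^3\cos\Theta_j+\lambda_jw^5\Big[p_j\cos\Theta_j+\tfrac{25}4\hat d_j\cos2\Theta_j+\tfrac18\hat d_k(35c_++3c_-)\Big],\\
\sigma_j&=\tfrac18\lambda_jw^5\hat d_k(35c_+-3c_-).
\end{aligned}
\end{equation}
Put $\mathcal C=\diag(\mathcal C_1,\mathcal C_2)$. By \eqref{param}, the matrix
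\[
A(t,\Theta)=\mathcal C^{1/2}\,\partial_\Theta N\,\mathcal C^{-1/2}=\begin{pmatrix}\xi_1&\sigma\\ \sigma&\xi_2\end{pmatrix},\qquad \sigma=\sigma_j\sqrt{\mathcal C_j/\mathcal C_k},
\]
is symmetric. After scaling by $\mathcal C^{1/2}$, the variational equation at a solution $\Theta(t)$ is
\begin{equation}\label{var}
\ddot y+D(t)\diag(\delta)\dot y+A(t,\Theta(t))y=0 .
\end{equation}
We denote by $\omega^2$ the largest eigenvalue of $A(0,0)$. Thus $\omega$ is the highest libration frequency of the aligned bodies at pericentre.

\subsection{Setting of our approach and results}

The hypotheses of Theorems 2 and 3 in \cite{mis2021} are three inequalities. The first one is $\Tr A(0,0)<1/\pi^2$, the second one forces $e<1/50$, and the third one limits the coupling. In particular, they imply
\begin{equation}\label{old}
e<1/50,\qquad \omega^2<1/\pi^2 .
\end{equation}

In Section \ref{sec:weak} we prove capture for all small $\delta\neq0$ when $e\le1/12$ and $\omega<1/2$, with no condition on the coupling. This answers the question in \cite{mis2021}. It is a case of Theorem \ref{th:weak}, which applies to any resonance in the central zone of stability along which $\sigma$ does not vanish. In Section \ref{sec:strong} we replace the smallness of $\delta$ by an explicit inequality, which holds for every $\delta$ if $\lambda_j\ge55e^2$. In Section \ref{sec:unstable} we disprove the natural conjecture that strong linear stability always leads to capture, and we show that the bound $\omega<1/2$ cannot be raised. Section \ref{sec:app} deals with two real systems.

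The positive results depend on the linear theory in Section \ref{sec:lin}. Friction in the body $\mathcal E_j$ damps a Floquet solution $y$ only if the partial Wronskian $\im(\bar y_j\dot y_j)$ has, on average, the sign of the total one. We prove that the signs agree at every instant. The total Wronskian and the central zone come from Krein's theory, see \cite{yak1975}. Our control of the rotation of $y_j$ is inspired by total positivity, \cite{kar1968}, and by its use for cyclic systems in \cite{mps1990}. For existence we use an anti-maximum principle, as is customary for scalar equations, \cite{njo2003}, \cite{zha2010}.

\section{Floquet multipliers of two coupled oscillators with friction}\label{sec:lin}

This section concerns the general periodic system
\begin{equation}\label{lin}
L_1y_1+\sigma y_2=0,\qquad L_2y_2+\sigma y_1=0,\qquad L_j=\partial_t^2+b_j(t)\partial_t+\xi_j(t),
\end{equation}
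with real coefficients $b_j\in C^1$ and $\xi_j,\sigma\in C^0$. We write $A(t)$ for the symmetric matrix with entries $\xi_j,\sigma$. Inequalities between symmetric matrices refer to their quadratic forms. A \textit{Floquet solution} with multiplier $\rho$ is a nontrivial complex solution such that $y(t+2\pi)=\rho y(t)$. The main result is Theorem \ref{th:lin}.

\subsection{Admissible systems}

We call a scalar operator $L=\partial_t^2+b\partial_t+\xi$ with periodic coefficients \textit{disconjugate} if no nontrivial real solution of $Lx=0$ has two zeros at distance at most $2\pi$. This is an open condition on the coefficients. It implies the maximum principle: if $Lx\ge0$ on an interval of length $2\pi$ and $x$ vanishes at both ends, then $x\le0$ there. See \cite{cop1971}.

\begin{definition}
The system \eqref{lin} is admissible if $\sigma(t)>0$ for all $t$, both $L_j$ are disconjugate, and no multiplier is a negative real number. The matrix $A(t)$ is central if $\av A$ is positive definite and
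\begin{equation}\label{form}
\int_0^{2\pi}\big(|\dot y|^2-Ay\cdot y\big)\,dt>0
\end{equation}
for every nonzero real $y\in H^1_{\rm loc}$ with $y(t+2\pi)=-y(t)$.
\end{definition}

Admissible systems form an open set and central matrices form a convex set. By Wirtinger's inequality, $A$ is central if $0<A(t)<\frac14\id$ for all $t$. The next lemma is classical, and we include its short proof.

\begin{lemma}\label{lem:central}
If $A$ is central and $b_1=b_2=0$, then \eqref{lin} has four independent Floquet solutions with non-real multipliers of modulus one, and both $L_j$ are disconjugate.
\end{lemma}

\begin{proof}
Let $\nu_1(\alpha)\le\nu_2(\alpha)$ be the two lowest eigenvalues of $-\partial_t^2-A$ under the condition $y(t+2\pi)=\exp(i\alpha)y(t)$. They are continuous in $\alpha$. Constant test functions give $\nu_2(0)<0$, and \eqref{form} gives $\nu_1(\pi)>0$. So each of them vanishes somewhere in $(0,\pi)$. This yields two independent Floquet solutions with multipliers on the open upper half of the unit circle. Their conjugates are the other two.

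Suppose that a nontrivial solution of $L_jx=0$ vanishes at $t_0$ and at $t_1\in(t_0,t_0+2\pi]$. Extend $x|_{[t_0,t_1]}$ by zero up to $t_0+2\pi$, and then antiperiodically. With this function as $y_j$ and with $y_k=0$, the integral in \eqref{form} is zero, a contradiction.
\end{proof}

\subsection{Rotation of the Floquet solutions}

\begin{definition}
Let $g\not\equiv0$ be continuous, with $g(t+2\pi)=\rho g(t)$, $\rho=|\rho|\exp(i\alpha)$ and $|\alpha|<\pi$. We say that $g$ rotates slowly if $g=|g|\exp(i\phi)$ for some monotone function $\phi$, possibly discontinuous, such that $\phi(t+2\pi)=\phi(t)+\alpha$.
\end{definition}

\begin{lemma}\label{lem:rot}
Let $L$ be disconjugate and let $y\in C^2$ satisfy $y(t+2\pi)=\rho y(t)$ with $\rho\notin\R$. If $g=Ly$ rotates slowly, then $\im(\bar y\dot y)$ has no zeros.
\end{lemma}

\begin{proof}
By conjugation we may take $0<\alpha<\pi$. Multiplying $y$ and $g$ by $\exp(\frac12\int_0^tb)$, we may also take $L=\partial_t^2+\xi$. Suppose that $\im(\bar y\dot y)$ vanishes somewhere. After a translation of time and multiplication by a complex constant, we have $y(0)\in\{0,1\}$ and $\dot y(0)\in\R$.

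Let $\varphi,\psi$ solve $Lx=0$ with
\[
\varphi(0)=0,\quad\dot\varphi(0)=1,\qquad \psi(2\pi)=0,\quad\dot\psi(2\pi)=-1 .
\]
Both are positive on $(0,2\pi)$. Their Wronskian is $K=\psi(0)=\varphi(2\pi)>0$, so $\varphi/\psi$ is increasing. The trace of the monodromy matrix of $L$ is $\tau=\dot\varphi(2\pi)-\dot\psi(0)$. We have $\tau>-2$, since otherwise $L$ would have a negative multiplier, and hence a solution with two zeros at distance $2\pi$.

Integration by parts gives
\[
I:=\int_0^{2\pi}\psi g=\rho y(0)-X,\qquad J:=\int_0^{2\pi}\varphi g=y(0)+\rho Y,
\]
where $X=K\dot y(0)-\dot\psi(0)y(0)$ and $Y=K\dot y(0)-\dot\varphi(2\pi)y(0)$ are real, and $X-Y=\tau y(0)$. On $[0,2\pi]$ the function $g$ stays in a closed sector of opening $\alpha<\pi$. Therefore $I$ and $J$ are nonzero and lie in that sector. Moreover,
\[
\im(\bar IJ)=\iint_{0<s<t<2\pi}\big(\psi(s)\varphi(t)-\psi(t)\varphi(s)\big)\,\im\big(\overline{g(s)}g(t)\big)\,ds\,dt\ge0,
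\]
because both factors are nonnegative. On the other hand, $\im(\bar IJ)=-(y(0)^2+XY)\im\rho$. Thus $XY\le-y(0)^2$.

If $y(0)=0$, then $X=Y=0$ and $I=0$, which is false. So $y(0)=1$ and $XY\le-1$. The case $X<0<Y$ would give $\tau=X-Y\le-2$. Hence $X>0>Y$. Then $I=\rho-X$ has an argument in $(\alpha,\pi)$, and $J=1-|Y|\rho$ has an argument in $(\alpha-\pi,0)$. These arguments differ by a number in $(\alpha,2\pi-\alpha)$, so $I$ and $J$ cannot lie in a common sector of opening $\alpha$.
\end{proof}

\begin{theorem}\label{th:lin}
Assume that \eqref{lin} can be joined, by a continuous path of admissible systems, to a system with $b_1=b_2=0$ and central matrix. Then every non-real multiplier $\rho$ has a Floquet solution whose partial Wronskians $W_j=\im(\bar y_j\dot y_j)$ satisfy $W_1W_2>0$ on $\R$. Consequently,
\begin{equation}\label{rate}
\exp\Big(-\int_0^{2\pi}\max_jb_j\Big)\le|\rho|^2\le\exp\Big(-\int_0^{2\pi}\min_jb_j\Big),
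\end{equation}
and $|\rho|<1$ if $b_1,b_2$ are nonnegative and not both identically zero.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:central} and convexity, we can extend the path so that it starts at a system with $b_j=0$ and a constant matrix $0<A<\frac14\id$, with $\sigma>0$. Parametrize it by $s\in[0,1]$, the given system being $s=1$. To keep the multipliers off the real axis we introduce a complex parameter $\mu$ and consider
\begin{equation}\label{mu}
L^s_1y_1+\sigma^sy_2=0,\qquad L^s_2y_2+\mu\sigma^sy_1=0 .
\end{equation}
By compactness, if $|\mu-1|$ is small then \eqref{mu} has no multiplier in $(-\infty,0]$ for any $s$. We only use such $\mu$. Since $\mu\sigma^s$ has no zeros, neither component of a Floquet solution vanishes identically. Call a Floquet solution \textit{slow} if both components rotate slowly. We need three facts, in which convergence is in $C^1[0,2\pi]$ and $(s,\mu)$ may vary.

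(a) \textit{A nontrivial limit of slow solutions is slow.} Indeed, the arguments $\alpha$ of the multipliers converge in $(-\pi,\pi)$, and Helly's selection theorem applies to the monotone phases.

(b) \textit{A slow solution with non-real multiplier satisfies $\alpha W_j>0$, and all Floquet solutions close to it are slow.} Each $L^s_jy_j$ rotates slowly by \eqref{mu}, so $W_j$ has no zeros by Lemma \ref{lem:rot}. Then $y_j$ has no zeros. The jumps of its phase $\phi_j$ are multiples of $2\pi$ and smaller than $\pi$, so $\phi_j$ is continuous and $\dot\phi_j=W_j/|y_j|^2$ has the sign of $\alpha$. A nearby Floquet solution also has strictly monotone phases, with increments close to $\alpha$.

(c) \textit{If $\mu\notin\R$, the multiplier of a slow solution is not real.} Otherwise $\alpha=0$, the phases are constant, and $y_j=\zeta_jx_j$ with $x_j$ real and $\zeta_j\ne0$ constant. The first equation in \eqref{mu} gives $\zeta_2/\zeta_1\in\R$ and the second one gives $\mu\zeta_1/\zeta_2\in\R$, which is impossible.

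Fix $\mu\notin\R$ close to $1$, and let $S$ be the set of $s$ for which every Floquet solution of \eqref{mu} is slow. At $s=0$, $\mu=1$, the characteristic exponents are four distinct points $i\nu$ with $0<|\nu|<1/2$. For our $\mu$ they are close to these points, the multipliers are simple, and each Floquet solution is an exponential times a constant vector. So $0\in S$.

The set $S$ is open, by (b), (c) and the compactness of the set of Floquet solutions with initial data of norm one. To see that it is closed, let $s_n\in S$ tend to $s$, and let $\rho$ be a multiplier at $s$. It is a limit of multipliers at $s_n$, so by (a) it has a slow solution, and $\rho\notin\R$ by (c). The Floquet solutions with multiplier $\rho$ form a complex vector space minus the origin, which is connected. By (a) and (b) the slow ones form a closed and open subset, so all of them are slow. Hence $S=[0,1]$.

Now let $\mu\to1$ with $s=1$. By (a), every multiplier of \eqref{lin} has a slow solution. If the multiplier is not real, (b) gives $W_1W_2>0$. Finally, $\dot W_j=-b_jW_j-\sigma\im(\bar y_jy_k)$, and the coupling terms cancel in the sum. Since $W_j(2\pi)=|\rho|^2W_j(0)$,
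\[
\log|\rho|^2=-\int_0^{2\pi}\frac{b_1W_1+b_2W_2}{W_1+W_2}\,dt .
\]
The integrand is an average of $b_1$ and $b_2$ with positive weights, and the remaining claims follow.
\end{proof}

\begin{remark}\label{rem:sign}
The sign condition on $\sigma$ cannot be dropped. Take constants $\xi_1\ne\xi_2=\nu^2$ in $(0,1/4)$, with $\nu>0$, and let $\sigma=\varepsilon\cos t$, $b_1=b$, $b_2=0$. The matrix is central for small $\varepsilon$. Put $P(z)=z^2+bz+\xi_1$. The characteristic exponent $z$ near $i\nu$ satisfies
\[
z^2+\nu^2=\frac{\varepsilon^2}4\Big(\frac1{P(z+i)}+\frac1{P(z-i)}\Big)+O(\varepsilon^4).
\]
Its real part vanishes for $b=0$, and so it equals $\frac{b\varepsilon^2}{8\nu}\big(H(1-\nu)-H(1+\nu)+o(1)\big)$ as $b,\varepsilon\to0$, with $H(x)=x/(x^2-\xi_1)^2$. This is positive for $b>0$, because $H$ decreases for $x\ge1/2$.
\end{remark}

\subsection{Friction of arbitrary size}

Strong friction may produce real multipliers, which have to be controlled separately. We use the following form of the anti-maximum principle.

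\begin{lemma}\label{lem:anti}
Let $L=\partial_t^2+b\partial_t+\xi$ be disconjugate, with $\xi>0$, and let $m>0$. If a real periodic function $z$ satisfies $|Lz|<m\xi$ everywhere, then $|z|<m$ everywhere.
\end{lemma}

\begin{proof}
Each of the functions $x=m\pm z$ satisfies $Lx>0$. Suppose that $x$ is not positive everywhere. Then either $x<0$, or $x$ has a zero and the maximum principle gives $x\le0$. At a minimum of $x$ we get $\ddot x>0$, but at a maximum we also get $\ddot x=Lx-\xi x>0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:strong}
Let $b_j=\delta_jD$, where $\delta_j\ge0$ and $D$ is any positive periodic $C^1$ function, and put $\ell=\dot D/(2D)$. Assume that, for some constant $\gamma>0$ and all $t$,
\begin{equation}\label{hyp}
A(t)<\big(\tfrac14-\ell(t)^2\big)\id,\qquad 0<\gamma\sigma<\xi_1,\qquad 0<\sigma/\gamma<\xi_2 .
\end{equation}
Then both $L_j$ are disconjugate and $1$ is not a multiplier of \eqref{lin}. If $\delta\ne0$, all the multipliers have modulus less than one.
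\end{proposition}

\begin{proof}
Let $x$ be a real $C^2$ function that vanishes at the ends of an interval $I$ of length at most $2\pi$, and put $v=x/\sqrt D$. Integration by parts and Wirtinger's inequality give
\begin{equation}\label{wirt}
-\int_I\frac xD(\ddot x+\delta_jD\dot x)=\int_I(\dot v-\ell v)(\dot v+\ell v)\ge\int_I\big(\tfrac14-\ell^2\big)\frac{x^2}D .
\end{equation}
As $\xi_j<\frac14-\ell^2$, the operator $L_j$ is disconjugate.

Suppose that $y$ is a real Floquet solution with multiplier $\rho<0$. Each component vanishes somewhere in every closed interval of length $2\pi$. Choose a zero $t_0$ of $y_1$. Replacing $y$ by $-y$ if necessary, we have $y_2(t_0)\le0$. Then $y^+=(\max\{y_1,0\},\max\{y_2,0\})$ vanishes at both ends of $I_0=[t_0,t_0+4\pi]$. Apply \eqref{wirt} to $y_j$ on each component of $\{y_j>0\}\cap I_0$, and add up. Since $\sigma>0$,
\[
\int_{I_0}\big(\tfrac14-\ell^2\big)\frac{|y^+|^2}D\le\int_{I_0}\frac{Ay\cdot y^+}D\le\int_{I_0}\frac{Ay^+\cdot y^+}D .
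\]
By \eqref{hyp}, $y^+=0$ on $I_0$. As $\rho<0$, this forces $y=0$. So the system is admissible for all $\delta_j\geq0$. Also, $0<A<\frac14\id$, so $A$ is central. Theorem \ref{th:lin} applies along the path $s\delta$, $s\in[0,1]$.

Suppose next that $y\ne0$ is a real periodic solution. Put $z=(y_1,y_2/\gamma)$ and $m=\max_{j,t}|z_j(t)|$. Then $|L_jz_j|<m\xi_j$ by \eqref{hyp}, and Lemma \ref{lem:anti} gives $|z_j|<m$, a contradiction. So $1$ is not a multiplier.

Along the path $s\delta$, a multiplier outside the closed unit disc must therefore lie in $(1,\infty)$. The set of $s$ for which there is one is open, and it is closed because $1$ is never a multiplier. It does not contain $0$, by Lemma \ref{lem:central}, so it is empty. Thus real multipliers lie in $(0,1)$, and Theorem \ref{th:lin} takes care of the others.
\end{proof}

\section{The double synchronous resonance for weak dissipation}\label{sec:weak}

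We return to \eqref{model}. Recall that a periodic solution for which $1$ is not a multiplier has a locally unique periodic continuation, analytic in the parameters. A periodic solution is asymptotically stable if all its multipliers lie inside the unit circle, and unstable if one lies outside. See \cite{cod1955}, Chapters 13 and 14.

\begin{theorem}\label{th:weak}
Let $\Theta^*$ be a periodic solution of the conservative model. Assume that $A(t,\Theta^*(t))$ is central and that $\sigma(t,\Theta^*(t))$ has no zeros. Then there is $\bar\delta>0$ such that the continuation $\Psi(t,\delta)$ of $\Theta^*$ is asymptotically stable for every $\delta\in[0,\bar\delta]^2\setminus\{0\}$. Its multipliers satisfy
\[
\exp\big(-\pi\av D\max_j\delta_j\big)\le|\rho|\le\exp\big(-\pi\av D\min_j\delta_j\big).
\]
\end{theorem}

\begin{proof}
Changing the sign of $y_2$ in \eqref{var} if necessary, we may take $\sigma>0$. By Lemma \ref{lem:central}, the variational equation at $\Theta^*$ is admissible and has no real multipliers. So the continuation exists, and both properties persist for $\delta\in[0,\bar\delta]^2$ if $\bar\delta$ is small. Apply Theorem \ref{th:lin} to the path formed by the variational equations at $\Psi(t,s\delta)$.
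\end{proof}

One of the two bodies may be perfectly rigid, since the friction in the other one suffices. To make the hypotheses explicit we introduce the square
\[
Q=[-R,R]^2,\qquad R=0.74 .
\]

\begin{lemma}\label{lem:A}
For all $(t,\Theta)$ we have $A(t,\Theta)\le\omega^2\id$ and $|\xi_j|+|\sigma_j|\le\frac53\omega^2$. If $\Theta\in Q$, then $0<\sigma_j<\xi_j$, and hence $A(t,\Theta)>0$.
\end{lemma}

\begin{proof}
By \eqref{entries}, $A$ is a sum of constant positive semidefinite matrices, each multiplied by $w^3$ or $w^5$ and by a cosine. Since $w\le w(0)$, we get $A(t,\Theta)\le A(0,0)$.

Let $\xi_j^*,\sigma_j^*$ be the values at $(0,0)$. From $|35c_++3c_-|+|35c_+-3c_-|\le70$ we obtain $|\xi_j|+|\sigma_j|\le\xi_j^*+\sigma_j^*$. Since $p_j\ge\frac54\hat d_k$, we have $\sigma_j^*\le\frac23\xi_j^*$. Also, $\xi_j^*\le\omega^2$.

In $Q$ all the cosines in \eqref{entries} are at least $\cos1.48>0.09>3/35$. This gives $0<\sigma_j<\xi_j$, and then $\sigma^2=\sigma_1\sigma_2<\xi_1\xi_2$.
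\end{proof}

\begin{corollary}\label{cor}
If $e\le1/12$ and $\omega<1/2$, the conservative model has a unique odd periodic solution $\Theta^*$. It takes values in $Q$, and the conclusions of Theorem \ref{th:weak} hold for it.
\end{corollary}

\begin{proof}
By the symmetry $(t,\Theta)\mapsto(-t,-\Theta)$, odd periodic solutions correspond to solutions with $\Theta(0)=\Theta(\pi)=0$. These are the fixed points of
\[
\Theta_j(t)=2(t-f(t))+\int_0^\pi G(t,s)N_j(s,\Theta(s))\,ds,
\]
where $G\ge0$ is the Dirichlet Green function of $-\partial_t^2$, and $\int_0^\pi G(t,s)\,ds\le\pi^2/8$. By Lemma \ref{lem:A}, this map is a contraction in the maximum norm, with constant $5\pi^2\omega^2/24<0.515$.

We have $\tan\frac{f-u}2=\frac{\chi\sin u}{1-\chi\cos u}$, where $\chi=e/(1+\sqrt{1-e^2})<0.042$. So $|f-t|\le e+2\chi/(1-\chi)<0.172$. As $N(t,0)=0$, the fixed point satisfies $|\Theta_j^*|\le0.344/0.485<R$. Lemma \ref{lem:A} now gives $\sigma>0$ and $0<A<\frac14\id$ along $\Theta^*$.
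\end{proof}

In view of \eqref{old}, Theorem 3 of \cite{mis2021} holds without its smallness condition on the coupling, and also without the third of its inequalities.

\section{The double synchronous resonance for arbitrary dissipation}\label{sec:strong}

For $e>0$ the tidal torque tends to move the spin away from exact synchronization, and the gravitational torque has to compensate for it. We first measure this effect on a spherical body. The main result is Theorem \ref{th:strong}.

\subsection{The drift of a spherical body}

\begin{lemma}\label{lem:sphere}
Let $e\le1/25$ and $\delta_0\ge0$. There are a periodic function $x$ and a number $c$ such that
\[
\ddot x+\delta_0D\dot x=-2\ddot f-cD,\qquad |x|\le\frac{4.17\,e}{(1-e)^3},\qquad |c|\le6.3\,e^2\min\{1,3\delta_0\}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the periodic solution of $\dot v+\delta_0Dv=-2\ddot f$ with $\av{Dv}=0$. The last condition is automatic if $\delta_0>0$. Let $x$ be the primitive of $v-\av v$ with zero mean, and let $c=\delta_0\av v$. Then the equation holds.

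We use the norm $\|g\|=\av{g^2/D}^{1/2}$. Since $dt=du/w$,
\begin{align*}
\|\ddot f\|^2&=\frac{4e^2(1-e^2)}{2\pi}\int_0^{2\pi}\frac{\sin^2u}{1-e\cos u}\,du\\
&=\frac{4e^2(1-e^2)}{2\pi}\int_0^{2\pi}\frac{\sin^2u}{1-e^2\cos^2u}\,du\le2e^2 .
\end{align*}
The derivative of $(1-s)^{-3}-(1-s)^3$ lies between $0$ and $6.3$ for $|s|\le1/25$. As $\av{\cos^2u}=1/2$, it follows that
\[
\|1-D\|=\av{(w^3-w^{-3})^2}^{1/2}\le6.3\,e/\sqrt2 .
\]
Next, $\av{\dot v(\dot v+2\ddot f)/D}=-\delta_0\av{v\dot v}=0$. Hence $\|\dot v+\ddot f\|=\|\ddot f\|\le\sqrt2\,e$, so $\|\dot v\|\le\sqrt8\,e$ and $\av{\dot v^2}\le8e^2(1-e)^{-6}$. Expanding $\ddot x=\dot v$ in Fourier series, we get
\[
|x|\le\Big(\sum_{n\ne0}n^{-4}\Big)^{1/2}\av{\dot v^2}^{1/2}\le\frac{\pi^2}{\sqrt{45}}\,\frac{\sqrt8\,e}{(1-e)^3}\le\frac{4.17\,e}{(1-e)^3}.
\]

The function $\ddot f/D$ is odd and $\dot v+\ddot f$ has zero mean. Therefore
\[
|c|=|\av{(\dot v+2\ddot f)/D}|=|\av{(\dot v+\ddot f)(1-D)/D}|\le\|\dot v+\ddot f\|\,\|1-D\|\le6.3\,e^2 .
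\]
Finally, $\av{Dv}=0$ and Wirtinger's inequality give
\[
\|Dv\|^2\le\av{D(v-\av v)^2}\le(1-e)^{-6}\av{\dot v^2}\le8e^2(1-e)^{-12}.
\]
So $|\av v|=|\av{v(1-D)}|\le\|Dv\|\,\|1-D\|\le12.6\,e^2(1-e)^{-6}\le3\cdot6.3\,e^2$.
\end{proof}

\subsection{Existence, uniqueness and asymptotic stability}

\begin{theorem}\label{th:strong}
Assume that $e\le1/25$ and that
\begin{equation}\label{cond}
\omega^2+11e^2<\tfrac14,\qquad 55\,e^2\min\{1,3\delta_j\}\le\lambda_j\quad(j=1,2).
\end{equation}
If $e>1/50$, assume also that $\hat d_j\le(1-e)^2/5$ for $j=1,2$. Then \eqref{model} has exactly one periodic solution $\Psi(t,\delta)$ with values in $Q$. It is analytic in $\delta$, it equals $\Theta^*$ for $\delta=0$, and it is asymptotically stable for $\delta\ne0$.
\end{theorem}

The condition on $\hat d_j$ holds for every real binary. Indeed, if $\mathsf a_j>\mathsf b_j$ are the equatorial semi-axes, then $\hat d_j=(\mathsf a_j^2-\mathsf b_j^2)/(5a^2)$, and $\mathsf a_j<a(1-e)$ if the bodies cannot touch. Note also that, in the whole region \eqref{old}, only the second inequality in \eqref{cond} has to be checked.

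\begin{proof}
For $\kappa\in[0,1]$, consider \eqref{model} with right-hand side $-2\kappa\ddot f$. Let $\Theta^0,\Theta^1$ be continuous periodic functions with values in $Q$. We have $\ell^2=9e^2w^4\sin^2u\le11e^2$. By Lemma \ref{lem:A} and \eqref{cond}, the matrix
\begin{equation}\label{mean}
\int_0^1A\big(t,(1-s)\Theta^0(t)+s\Theta^1(t)\big)\,ds
\end{equation}
satisfies \eqref{hyp} with $\gamma=\sqrt{\mathcal C_2/\mathcal C_1}$. So Proposition \ref{prop:strong} applies to it. If $\Theta^0$ and $\Theta^1$ are solutions, then $\mathcal C^{1/2}(\Theta^1-\Theta^0)$ is a periodic solution of the corresponding linear system, and hence it vanishes. This proves uniqueness. Taking $\Theta^0=\Theta^1$, we see that a periodic solution in $Q$ does not have the multiplier $1$, and that it is asymptotically stable if $\delta\ne0$.

We claim that a periodic solution $\Theta$ in $Q$ never meets the boundary of $Q$. Take $\Theta^0=0$ and $\Theta^1=\Theta$ in \eqref{mean}, and let $\xi_j,\sigma_j,L_j$ now refer to these averaged coefficients. Then
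\[
L_j\Theta_j+\sigma_j\Theta_k=-2\kappa\ddot f .
\]
Let $x_j,c_j$ be given by Lemma \ref{lem:sphere} with $\delta_0=\delta_j$. We have $|x_j|\le h$, where $h=0.09$ if $e\le1/50$ and $h=0.19$ otherwise. The function $z_j=\Theta_j-\kappa x_j$ satisfies
\[
L_jz_j=\kappa c_jD-\kappa\xi_jx_j-\sigma_j\Theta_k .
\]
It is enough to prove that
\begin{equation}\label{key}
|c_j|D<(R-2h)\xi_j-R\sigma_j .
\end{equation}
Indeed, this gives $|L_jz_j|<(R-h)\xi_j$, so $|z_j|<R-h$ by Lemma \ref{lem:anti}, and $|\Theta_j|<R$.

The average in \eqref{mean} replaces each $\cos\vartheta$ in \eqref{entries} by $\sin\vartheta/\vartheta$. This is at least $0.91$ for $|\vartheta|\le R$, and lies in $[0.67,1]$ for $|\vartheta|\le2R$. Using $p_j\ge\frac54\hat d_k$, we find
\[
\frac{(R-2h)\xi_j-R\sigma_j}{\lambda_jw^3}\ge0.91(R-2h)+w^2\hat d_k\,B,
\]
where
\[
B=\tfrac54\cdot0.91(R-2h)-\tfrac{35}4h+\tfrac38\cdot0.67(2R-2h).
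\]
For $h=0.09$ we have $B>0$, and the lower bound exceeds $0.5$. For $h=0.19$ we have $B>-0.98$ and $w^2\hat d_k\le1/5$, so it exceeds $0.3276-0.196>0.13$. On the other hand, $w^3<1.131$, and by \eqref{cond}
\[
\frac{|c_j|D}{\lambda_jw^3}\le\frac{6.3\cdot1.131}{55}<0.13 .
\]
This proves \eqref{key} and the claim.

The set of $\kappa$ for which there is a periodic solution in $Q$ contains $0$, where $\Theta=0$. It is open by the claim and the continuation theorem. It is closed because the solutions are bounded in $C^2$: each $\dot\Theta_j$ has a zero and solves a linear first order equation with bounded right-hand side. So it contains $\kappa=1$. Analyticity in $\delta$ follows from uniqueness and the continuation theorem, and $\Psi(t,0)=\Theta^*(t)$ by Corollary \ref{cor}.
\end{proof}

\begin{remark}\label{rem:nec}
For $\delta_j\le1$ and small $e$, the second condition in \eqref{cond} is necessary up to a constant factor. Let $\Theta$ be any periodic solution of \eqref{model}. Then $z=\Theta_j-x_j$ satisfies $\ddot z+\delta_jD\dot z=c_jD-N_j$. Looking at the extrema of $z$, we see that the right-hand side vanishes somewhere. So $|c_j|\le C\lambda_j$, where $C$ depends only on upper bounds for $\hat q_1,\hat q_2$. In Lemma \ref{lem:sphere} we have $v=4e(\delta_j\sin t-\cos t)/(1+\delta_j^2)+O(e^2)$ and $D=1+6e\cos t+O(e^2)$. Hence
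\[
c_j=\delta_j\av{v(1-D)}=\frac{12e^2\delta_j}{1+\delta_j^2}\,(1+O(e)).
\]
Thus there is no double synchronous resonance when $e^2\delta_j/\lambda_j$ is large.
\end{remark}

\section{Loss of stability caused by dissipation}\label{sec:unstable}

A conservative periodic solution is \textit{strongly linearly stable} if its variational equation remains stable under all small symmetric periodic perturbations of $A$. This is the case if the multipliers are simple and of modulus one, \cite{yak1975}. When $\delta_1=\delta_2>0$ is small, strong linear stability implies capture. Indeed, the substitution $y=\exp(-\frac{\delta_1}2\int_0^tD)\tilde y$, which is the scalar argument recalled in \cite{mis2021}, turns \eqref{var} into such a perturbation. We now show that the implication fails for every other ratio. The mechanism is the known widening of a sum resonance by unequal damping, \cite{hovrui1995}, \cite{kirver2010}. What has to be checked is that it acts in \eqref{model}.

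\begin{theorem}\label{th:unstable}
Let $\hat\delta_1\ne\hat\delta_2$ be nonnegative and let $\eta>0$. There are parameters with $0<e<\eta$ and $\omega<\frac12+\eta$ for which the following holds. The odd periodic solution of the conservative model is unique, takes values in $Q$ and is strongly linearly stable, but its continuation $\Psi(t,s\hat\delta)$ is unstable for all small $s>0$.
\end{theorem}

\begin{proof}
We may take $\eta<0.1$. Let $A_0$ be the matrix $A(0,0)$ for $e=0$, with eigenvalues $\omega_+^2>\omega_-^2>0$. Choose $\mathcal C_1=\mathcal C_2$, two close but different values $\lambda_1,\lambda_2$, and $\hat q_j=2\hat d_j$ with $\hat d_j/\lambda_j$ small and independent of $j$. Then the diagonal entries of $A_0$ are different and $\omega_+/\omega_-$ is close to $1$. Multiplying both $\lambda_j$ by a common factor, we arrange that
\[
\omega_++\omega_-=1,\qquad \tfrac12<\omega_+<\tfrac12+\eta .
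\]
Let $n_+=(\cos\vartheta,\sin\vartheta)$ and $n_-=(-\sin\vartheta,\cos\vartheta)$ be the eigenvectors. We have $\sin2\vartheta\ne0$ because $\sigma\ne0$, and $\cos2\vartheta\ne0$ because $\xi_1\ne\xi_2$.

Now replace $\lambda_j$ by $(1+e\beta)^2\lambda_j$, with $\beta$ to be chosen, and put $\delta=e\varepsilon\hat\delta$. The solution $\Theta=0$ for $e=0$ has a continuation $\Psi=O(e)$, analytic in $(e,\varepsilon)$. For $\varepsilon=0$ it is odd, by local uniqueness. It is the only odd periodic solution, because the map in the proof of Corollary \ref{cor} is still a contraction for $\omega<0.6$. Since $w=1+e\cos t+O(e^2)$,
\[
A(t,\Psi(t))=A_0+e(2\beta A_0+A_1\cos t)+O(e^2),\qquad A_1=5A_0-2\diag(\lambda_1,\lambda_2).
\]
Put $g=A_1n_+\cdot n_-$ and $\delta_\pm=\diag(\hat\delta)n_\pm\cdot n_\pm>0$. Then
\[
g=(\lambda_1-\lambda_2)\sin2\vartheta\ne0,\qquad \delta_+-\delta_-=(\hat\delta_1-\hat\delta_2)\cos2\vartheta\ne0 .
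\]

For $e=0$, the non-real multiplier $\rho_0=\exp(2\pi i\omega_+)$ is double and semisimple. Its Floquet solutions are spanned by $\exp(i\omega_+t)n_+$ and $\exp(-i\omega_-t)n_-$. By analytic perturbation theory, \cite{kat1966}, Chapter II, the monodromy matrix is represented on the perturbed spectral subspace by $\rho_0\exp(2\pi eZ(e,\varepsilon))$, where $Z$ is an analytic $2\times2$ matrix. By variation of constants, $Z(0,\varepsilon)$ is the mean over one period of the first order equations for the amplitudes $P_\pm$ of these two solutions. Since $\omega_++\omega_-=1$, the averaged equations are
\[
\pm2i\omega_\pm\dot P_\pm=-e\big[(2\beta\omega_\pm^2\pm i\varepsilon\omega_\pm\delta_\pm)P_\pm+\tfrac12gP_\mp\big].
\]
That is,
\[
Z(0,\varepsilon)=\begin{pmatrix}i\beta\omega_+-\varepsilon\delta_+/2& ig/(4\omega_+)\\ -ig/(4\omega_-)&-i\beta\omega_--\varepsilon\delta_-/2\end{pmatrix}.
\]
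With $\Gamma=|g|/(2\sqrt{\omega_+\omega_-})$, its eigenvalues are
\[
z=-\frac\varepsilon4(\delta_++\delta_-)+\frac{i\beta}2(\omega_+-\omega_-)\pm\frac12\sqrt{\Gamma^2+\Big(i\beta-\frac\varepsilon2(\delta_+-\delta_-)\Big)^2}.
\]
As $\delta_+\ne\delta_-$, we can choose $\beta$ such that
\begin{equation}\label{beta}
\Gamma<\beta<\Gamma\,\frac{\delta_++\delta_-}{2\sqrt{\delta_+\delta_-}} .
\end{equation}
The eigenvalues of $Z(0,0)$ are then distinct and purely imaginary, so they extend to analytic functions $z(e,\varepsilon)$. For $\varepsilon=0$ the system is Hamiltonian, and the set of multipliers is invariant under $\rho\mapsto1/\bar\rho$. Thus the pair of eigenvalues is invariant under $z\mapsto-\bar z$, and by continuity $\re z(e,0)=0$ for both of them. For small $e>0$ the four conservative multipliers are therefore simple and of modulus one.

Finally, one of the two eigenvalues satisfies
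\[
\partial_\varepsilon\re z(0,0)=\frac14\Big(\frac{\beta|\delta_+-\delta_-|}{\sqrt{\beta^2-\Gamma^2}}-\delta_+-\delta_-\Big),
\]
which is positive by \eqref{beta}. Hence $\re z(e,\varepsilon)>0$ for all small $e>0$ and $\varepsilon>0$, and the corresponding multiplier lies outside the unit circle.
\end{proof}

In particular, the number $1/2$ in Corollary \ref{cor} and the number $1/4$ in Theorem \ref{th:strong} cannot be increased, even if strong linear stability is added to the hypotheses.

\section{Applications}\label{sec:app}

The row sums of $\partial_\Theta N(0,0)$ give the bound
\[
\omega^2\le\frac{\max_j\lambda_j}{(1-e)^3}\Big(1+\frac{\frac{15}7\max_j\hat q_j+15\max_j\hat d_j}{(1-e)^2}\Big).
\]
We apply it to the data in Table 1 of \cite{mis2021}. For Patroclus we use the whole range $e=0.02\pm0.02$ given there.

\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & Pluto-Charon & Patroclus-Menoetius\\ \hline\hline
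$e$ & $2.0\cdot10^{-4}$ & $\le0.04$\\
$\lambda_1,\ \lambda_2$ & $3.3\cdot10^{-5},\ 2.4\cdot10^{-3}$ & $0.11,\ 0.14$\\
$\max\hat d_j$ & $3.5\cdot10^{-7}$ & $2.6\cdot10^{-4}$\\
$\max\hat q_j$ & $1.2\cdot10^{-6}$ & $1.2\cdot10^{-3}$\\ \hline
$\omega^2+11e^2$ & $<2.5\cdot10^{-3}$ & $<0.18$\\
$55e^2$ & $2.2\cdot10^{-6}$ & $\le0.088$\\ \hline
\end{tabular}
\end{center}

In both cases $\omega^2+11e^2<1/4$ and $55e^2<\min_j\lambda_j$, and the condition on $\hat d_j$ holds. By Theorem \ref{th:strong}, the model of each system has a unique double synchronous resonance in $Q$ for all $\delta_1,\delta_2\ge0$, and it is asymptotically stable unless both coefficients vanish. No information on the tidal parameters is needed. The estimates of \cite{mis2021} did not decide asymptotic stability for the actual parameters of Pluto-Charon. For Patroclus they did not reach linear stability, even with $e=0$.

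\section{Discussion}

In the central zone, and as long as $\sigma$ keeps its sign, friction in either body damps both libration modes, whatever the strength of the coupling. Just beyond that zone the sum resonance allows unequal tides to excite a libration. This effect comes from the periodic variation of the distance, so averaging over the orbit removes it.

Some questions are not settled here. For larger eccentricities the resonance leaves $Q$ and $\sigma$ may change sign. Remark \ref{rem:sign} shows that Theorem \ref{th:lin} can then fail for general linear systems, but we do not know whether it fails for \eqref{var} in the central zone. The constants $1/12$, $1/25$, $11$ and $55$ are not optimal, and we make no claim to improve the regions of \cite{misort2020} for the uncoupled problem. Finally, our stability results are local. They do not estimate the basin of attraction, and they do not take into account the effect of the spins on the orbit.

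\end{document}
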